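\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\numberwithin{equation}{subsection}

\begin{document}

\begin{center}
\large\sc A short proof of the refined local Langlands correspondence for
discrete $L$-parameters of disconnected real groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kaletha and Mezo, with an appendix by Davis, established the refined local
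Langlands correspondence for discrete parameters of inner forms of real groups
$G\rtimes A$. We give a shorter proof of their theorem, including the Whittaker
normalization. The character identities are reduced to elliptic elements by
Harish-Chandra's untwisted theory of the constant term. The action of $A$ on the
Whittaker functional is found by tensoring with a finite-dimensional
representation so as to produce a spherical vector.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General discussion}

The refined local Langlands conjecture labels the members of an $L$-packet by
representations of a group attached to the parameter, and determines the labels
through endoscopic character identities. For connected real groups it is a
theorem of Langlands and Shelstad, in the normalization of \cite{Kal16}. A direct
account for discrete parameters is \cite{AK24}.

Kaletha \cite{Kal22} formulated the conjecture for inner forms of $G\rtimes A$,
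with $G$ quasi-split and $A$ a finite group preserving a pinning, and proved it
when $G$ is a torus. On a single coset of $G$ the identities belong to twisted
endoscopy, and for real discrete series they were studied by Mezo \cite{Mez13}.
The conjecture also prescribes their coefficients exactly, and compatibly for all
cosets. For discrete real parameters it was proved by Kaletha and Mezo
\cite{KM26}. Our purpose is to simplify that proof.

\subsection{Main result and methods}

Let $G$ be a quasi-split connected reductive $\R$-group, $A$ a finite group
acting on $G$ and preserving an $\R$-pinning, and $\tilde G=G\rtimes A$. Fix an
$A$-admissible Whittaker datum $\mf w$, a discrete parameter
$\varphi:W_\R\to{}^LG$, and a cocycle $z\in Z^1(u\to\mc E,Z\to G)$ in the sense of
\cite{Kal16}, with $Z\subset Z(G)^A$ finite. The inner form $\tilde G_z$
satisfies $\tilde G_z(\R)/G_z(\R)=A^{[z]}$, the stabilizer of the class of $z$.
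Put $\bar G=G/Z$, let $\tilde S_\varphi^{+,[z]}$ be the preimage in
$\widehat{\bar G}\rtimes A^{[z]}$ of the centralizer of $\varphi$, and set
\[ \mc S=\pi_0(\tilde S_\varphi^{+,[z]}). \]
Enlarging $Z$ only inflates the representations of $\mc S$ that occur below. Let
$\Pi_\varphi(\tilde G_z)$ consist of the irreducible representations of
$\tilde G_z(\R)$ that contain a member of Langlands' packet $\Pi_\varphi(G_z)$.

\begin{thm}[Kaletha--Mezo, Davis] \label{thm:main}
There is an injection $\Pi_\varphi(\tilde G_z)\to\Irr(\mc S)$,
$\tilde\pi\mapsto\rho_{\tilde\pi}$, with the following properties.
\begin{enumerate}
\item The group $\pi_0(Z(\widehat{\bar G})^+)$ acts on each $\rho_{\tilde\pi}$ by
the character $[z]$.
\item Let $\tilde s\in\tilde S_\varphi^{+,[z]}$, let $H$ be the associated
endoscopic group, $(H_1,\xi_1)$ any $z$-pair, and $\varphi_1=\xi_1\circ\varphi$.
If $\tilde f\in C_c^\infty(\tilde G_z(\R))$ and $f_1$ match for the transfer
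factor normalized by $\mf w$ and $z$, then
\[ e(G_z)\sum_{\tilde\pi\in\Pi_\varphi(\tilde G_z)}
\tr\rho_{\tilde\pi}(\tilde s)\,\Theta_{\tilde\pi}(\tilde f)
=S\Theta_{\varphi_1}(f_1), \]
where $e(G_z)$ is the Kottwitz sign and $S\Theta_{\varphi_1}$ is the sum of the
characters in $\Pi_{\varphi_1}(H_1)$.
\item Let $z=1$. Extend the $\mf w$-generic member of $\Pi_\varphi(G)$ to its
stabilizer $G(\R)\rtimes A_\varphi$ so that $A_\varphi$ fixes the Whittaker
functional, and induce to $\tilde G(\R)$. The result corresponds to the trivial
representation of $\mc S$.
\end{enumerate}
\end{thm}

By linear independence of characters, (2) determines the injection, so it is the
one of \cite{KM26}. We replace the two longest parts of that paper.

The first is the reduction of (2) to elliptic elements. In \cite{KM26} it uses
Renard's twisted uniqueness theorem on the connected components that contain
elliptic elements, and an induction on Cayley transforms for the others. We
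observe instead that a tempered distribution with the infinitesimal character of
a discrete series has square-integrable $K$-finite components, whether or not it
is invariant. Twisted invariance then enters only through Schur's lemma, and all
components are treated together. The idea comes from Harish-Chandra's construction
of the discrete series \cite{HC66}. A far more general reduction, which rests on
the twisted Paley--Wiener theorem, is in \cite[Chapter IV]{MW16}; we do not use it.

The second is (3), which Davis proves with Beilinson--Bernstein localization and
Ginzburg's results on characteristic cycles. (A related comparison for
$\mathrm{GL}_N$ is in \cite[\S7]{AAM21}.) Suppose that the highest weight of the
lowest $K$-type of the generic representation $\pi$ is also the highest weight of
a finite-dimensional representation $F$ of $G$. Then $\pi\otimes F^*$ has exactly
one $K$-fixed line. We show that this line yields a non-zero spherical Whittaker
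function, and such a function is invariant under a pinned automorphism that fixes
its parameter. Translation gives the general case. From Davis we keep two ideas:
comparing with a principal series, and examining $\gr\pi$ at regular nilpotent
elements. Reaching spherical modules by tensoring is a familiar device
\cite[Chapter 11]{Wal92}.

The remaining steps are condensed versions of known arguments. The injection
combines Luo's formula for disconnected tori \cite{Luo23} with the fiber product
of \cite[\S7.2]{Kal22} and the sign character of \cite{KM26}. Working with Lie
algebra homology removes the need for double covers. The evaluation of the
transfer factor on elliptic elements follows \cite{AK24} and \cite{KM26}.

No result proved in \cite{KM26} is assumed, nor is the case of tori. Like
\cite{KM26}, we quote the theory of connected groups, Bouaziz's results on
characters, and Shelstad's transfer of functions.

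\subsection{Outline of the material}

In \S\ref{sec:ds} we collect facts about discrete series and choose a base point
that is stable under automorphisms. In \S\ref{sec:packets} we construct the
injection, prove (1), and reduce (3) to a statement about the lowest $K$-type. We
prove (2) in \S\ref{sec:char} and the statement about the lowest $K$-type in the
appendix.

\section{Square-integrable representations and automorphisms} \label{sec:ds}

Lie algebras are complex, $L$-groups are in Weil form, and $\sigma$ is complex
conjugation. We choose the $A$-stable pinning $(T,B,\{X_\alpha\})$ so that,
together with $\Lambda(x)=e^{ix}$, it defines a pair $(B,\psi)$ in $\mf w$. The
unipotent radical of $B$ is $U$. For a reductive group $G'$, the number $q(G')$ is
half the dimension of the symmetric space of its derived group.

\subsection{Twisted characters}

Let $\lambda\in\mf g^*$ be regular, semi-simple and integral on coroots, with
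centralizer an elliptic maximal $\R$-torus $S_\lambda\subset G_z$. Call a root
$\alpha$ positive if $\lambda(H_\alpha)>0$. Let $\varrho_\lambda$ be half the sum
of the positive roots and $\mf n_\lambda$ the sum of the \emph{negative} root
spaces. The essentially discrete series representations $\pi=\pi(\lambda,\tau)$
of $G_z(\R)$ are classified by the conjugacy classes of pairs $(\lambda,\tau)$,
where $\tau$ is a character of $S_\lambda(\R)$ with differential
$\lambda-\varrho_\lambda$. Write $\Omega_\pi$ for the $G_z(\R)$-orbit of
$\lambda$. By Schmid's theorem (\cite{Sch76}, \cite[III.4]{Duf82}), the weight
space
\[ E_\lambda(\pi)=H_{q(G_z)}(\mf n_\lambda,\pi)_{\lambda-\varrho_\lambda} \]
is a line on which $S_\lambda(\R)$ acts by $\tau$. It can be computed with smooth
or $K$-finite vectors, and $E_{\lambda'}(\pi)=0$ for $\lambda'\notin\Omega_\pi$.

Let $x\in\tilde G_z(\R)$. An \emph{$x$-intertwiner} of $\pi$ is an operator
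$I\neq0$ with $I\pi(g)=\pi(xgx^{-1})I$. Letting $gx$ act by $\pi(g)I$ and taking
traces, we get a distribution $\Theta_{\pi,I}$ on the coset $G_z(\R)x$, called a
\emph{twisted character}. An element of the coset that fixes
$\lambda\in\Omega_\pi$ acts on $E_\lambda(\pi)$.

An element $\delta\in\tilde G_z(\R)$ is \emph{strongly regular} if it preserves a
Borel pair and its centralizer $G^\delta$ is abelian. The torus $T_\delta$ of the
pair is then unique and contains $G^\delta$. We call $\delta$ \emph{elliptic} if
moreover $T_\delta$ is elliptic.

\begin{fct}[Bouaziz] \label{fct:bou}
The distribution $\Theta_{\pi,I}$ is a locally integrable function, analytic on
the strongly regular set. For elliptic $\delta$,
\[ \Theta_{\pi,I}(\delta)=(-1)^{q(G_z)}
\sum_{\lambda\in\Omega_\pi,\ \delta\lambda=\lambda}
\frac{\tr(\delta\,|\,E_\lambda(\pi))}{\det(1-\delta\,|\,\mf n_\lambda)}. \]
\end{fct}

This is the main theorem of \cite{Bou87} at a regular element. To apply it,
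rescale $I$ and twist by a positive character, so that $\pi$ extends unitarily to
the group generated by the coset. In formula (5.5.1) of loc.\ cit.\ take the
Lagrangian $\mf n_\lambda$. The exponent of $-1$ is then the number of its
non-compact roots, and the numerator is the trace on $E_\lambda(\pi)$ by the
definition of Duflo's parameter \cite[\S5.4]{Bou87}.

\subsection{The generic base point} \label{sub:base}

Fix a pinning of $\widehat G$ stable under $\sigma$ and $A$, with Borel pair
$(\widehat T,\widehat B)$. Conjugate $\varphi$ so that it is given on $\C^\times$
by $w\mapsto w^{\lambda_\varphi}\bar w^{\lambda'_\varphi}\in\widehat T$, with
$\lambda_\varphi$ dominant. Then $\lambda_\varphi$ defines a regular semi-simple
$G(\C)$-orbit $\mc O\subset\mf g^*$.

The pinning of $G$ gives an $A$-stable Kostant section
$\mc K\subset\mf g_{\rm der}^*$, which meets each regular orbit once. Let
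$\lambda_0$ be the unique point of $\mc O$ whose restriction to $\mf g_{\rm der}$
lies in $i\mc K$. We need two results on connected groups
(\cite[Proposition 3.3.3, Lemma 6.5.1]{AK24}; for the second see also
\cite[Theorem 5.1]{Kot99}).

\begin{fct} \label{fct:gen}
\begin{enumerate}
\item The packet $\Pi_\varphi(G)$ has a unique $\mf w$-generic member $\pi$, and
$\lambda_0\in\Omega_\pi$.
\item Put $S=S_{\lambda_0}$ and take the $a$-data equal to $i$ on the negative
roots. The splitting invariant in $H^1(\R,S_{\rm sc})$ is trivial.
\end{enumerate}
\end{fct}

Write $\mf n=\mf n_{\lambda_0}$ and $\varrho=\varrho_{\lambda_0}$, and let $W$ be
the absolute Weyl group of $S$. The stabilizer $A_0\subset A$ of $\mc O$ fixes
$\lambda_0$, so it preserves $S$ and $\mf n$.

Identify $\widehat S$ with $\widehat T$ by matching the positive systems. Extend
this to $\xi_S:{}^LS\to{}^LG$ by sending $w\in\C^\times$ to
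$(w/\bar w)^\varrho\rtimes w$, and the standard lift $w_\sigma$ of $\sigma$ to
$n_0\rtimes w_\sigma$, where $n_0$ is the Tits lift of the longest Weyl element.
This embedding is $A_0$-equivariant. We have
$\varphi(w)=\xi_S(\phi(w)\rtimes w)$ with $\phi\in Z^1(W_\R,\widehat S)$, and we
let $\tau_0$ be the character of $S(\R)$ attached to $\phi$.

An element of $\widehat G\rtimes A$ centralizing $\varphi$ preserves
$(\widehat T,\widehat B)$ and $\lambda_\varphi$, so it lies in
$\widehat S\rtimes A_0$. The centralizer of $\varphi$ is therefore that of
$w\mapsto\phi(w)\rtimes w$ in $\widehat S\rtimes A_0$. Its image $A_\varphi$ in
$A$ is the stabilizer of $\tau_0$ in $A_0$.

\subsection{The sign character}

Let $a\in A$ preserve a Borel pair with torus $T'$, and let $O$ be an $a$-orbit of
roots of $T'$. Write $N_O$ for the sum of the roots in $O$ and $\mf g_O$ for the
sum of their root spaces. By \cite[\S1.3]{KS99}, $a^{|O|}$ acts on $\mf g_O$ by a
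sign $e_O$, equal to $-1$ exactly when $O$ has type $R_3$. Hence $a$ has
characteristic polynomial $X^{|O|}-e_O$ on $\mf g_O$, and
\begin{equation} \label{eq:orbit}
\det(1-t\rtimes a\,|\,\mf g_O)=1-e_ON_O(t)\quad(t\in T'),\qquad
\dim\mf g_O^a=\tfrac12(1+e_O).
\end{equation}

Let $\mf p$ be the sum of the non-compact root spaces of $S\subset G$. Define a
character of $A_0$ by $\epsilon(a)=\det(a\,|\,\mf n\cap\mf p)$. On
$\mf n\cap\mf p$, which has dimension $q(G)$, the operator $a$ has finite order
and real characteristic polynomial. Its fixed space has dimension
$\frac12\dim\mf p^a=q(G^a)$, where $G^a$ means the connected fixed group. Thus
\begin{equation} \label{eq:eps}
\epsilon(a)=(-1)^{q(G)-q(G^a)}.
\end{equation}

\section{Square-integrable $L$-packets} \label{sec:packets}

\subsection{A character attached to a disconnected torus}

Let $\Omega_z$ be the set of $\lambda\in\mc O$ whose centralizer is an elliptic
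maximal $\R$-torus of $G_z$. The point $\lambda=g\lambda_0$ lies in $\Omega_z$ if
and only if the cocycle $y_e=g^{-1}z_e\,e(g)$, $e\in\mc E$, takes values in $S$.
In that case $\Ad(g):S\to S_\lambda$ is defined over $\R$. It carries $\tau_0$ to
a character $\tau_\lambda$, and we put $\pi_\lambda=\pi(\lambda,\tau_\lambda)$.
The class of $y$ defines a character $\eta_\lambda$ of the abelian group
$\mc S^0=\ker(\mc S\to A)=\pi_0([\widehat{\bar S}]^+)$.

In the connected theory \cite[\S4]{AK24}, $\lambda\mapsto\pi_\lambda$ is a
bijection $\Omega_z/G_z(\R)\to\Pi_\varphi(G_z)$. The map
$\pi_\lambda\mapsto\eta_\lambda$ is injective, and $\eta_\lambda$ restricts to
$[z]$ on $\pi_0(Z(\widehat{\bar G})^+)$.

We recall the pairing of \cite[A.3]{KS99}, as extended in \cite[\S5]{Kal22}. Let
$f:T_1\to T_2$ be a map of $\R$-tori that kills $Z\subset T_1$, and put
$\partial t(e)=t^{-1}e(t)$. A \emph{cocycle} is a pair $(y,t)$ with
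$y\in Z^1(u\to\mc E,Z\to T_1)$, $t\in T_2(\C)$ and $f(y)=\partial t$. A \emph{dual
cocycle} is a pair $(c,s)$ with $c\in Z^1(W_\R,\widehat T_2)$,
$s\in\widehat{T_1/Z}$ and $\hat f(c)=\partial s$ in $\widehat T_1$. The pairing
between them is bimultiplicative and functorial in $f$. It kills the coboundaries
$(\partial v,f(v))$ and $(\partial v,\hat f(v))$. For $y=1$ it is the Langlands
pairing of $t$ with $c$, and for $c=1$ it is the Tate--Nakayama pairing of $y$
with $s$.

Let $\lambda=g\lambda_0\in\Omega_z$, and let $x\in\tilde G_z(\R)$ fix $\lambda$
and have image $a\in A_\varphi$. Then $g^{-1}xg=t\rtimes a$ with $t\in S(\C)$, and
the rationality of $x$ says that $(y^{-1},t)$ is a cocycle for $1-a:S\to S$.
Likewise, $\tilde s=s\rtimes a^{-1}\in\tilde S_\varphi^{+,[z]}$ gives a dual
cocycle $(\phi^{-1},s)$. Put
\[ \kappa_\lambda(x,\tilde s)=\langle(y^{-1},t),(\phi^{-1},s)\rangle^{-1}. \]
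Changing $g$ changes $(y^{-1},t)$ by a coboundary, so this is well defined. The
formula, and the use of functoriality in (2) below, are due to Luo \cite{Luo23}.

\begin{lem} \label{lem:kappa}
\begin{enumerate}
\item If $a=1$, then
$\kappa_\lambda(x,\tilde s)=\tau_\lambda(x)\eta_\lambda(\tilde s)$.
\item $\kappa_\lambda(xx',\tilde s'\tilde s)=
\kappa_\lambda(x,\tilde s)\kappa_\lambda(x',\tilde s')$.
\item If $h\in\tilde G_z(\R)$ and $\tilde u\in\tilde S_\varphi^{+,[z]}$ have the
same image $b\in A$, then
$\kappa_{h\lambda}(hxh^{-1},\tilde u\tilde s\tilde u^{-1})
=\kappa_\lambda(x,\tilde s)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The complex is the direct sum of $S\to1$ and $1\to S$.

(2) Consider $(1-a,1-a'):S\to S\times S$ with the cocycle $(y^{-1},(t,t'))$. Map
this complex to those of $a$, $a'$ and $aa'$, by the identity on $S$ and by
$(v,v')\mapsto v$, $v'$ and $v\,a(v')$ on $S\times S$. The images of the cocycle
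are the cocycles of $x$, $x'$ and $xx'$. The three dual cocycles pull back to
\[ ((\phi^{-1},1),s),\qquad((1,\phi^{-1}),s'),\qquad
((\phi^{-1},a^{-1}(\phi^{-1})),\,s'\,a'^{-1}(s)). \]
Since $\phi\cdot a^{-1}(\phi^{-1})=\partial(s^{-1})$, the third is the product of
the first two and the coboundary of $(1,s^{-1})$.

(3) Use $g'=hgb^{-1}\in G(\C)$ for $h\lambda$. The cocycle becomes
$(b(y)^{-1},b(t))$. If $\tilde u=u\rtimes b$, the dual cocycle becomes
$(b(\phi)^{-1},b(s))$ times the coboundary of $u$. Now apply functoriality to $b$.
\end{proof}

By (1) and (2), $\kappa_\lambda$ depends only on the image of $\tilde s$ in
$\mc S$.

\subsection{Construction of the injection} \label{sub:inj}

Let $P=\tilde G_z(\R)\times_A\mc S$. It acts on $\Omega_z$ through the first
factor, and $P/G_z(\R)=\mc S$. By Lemma \ref{lem:kappa}(1,3), the maps
$\lambda\mapsto\pi_\lambda$ and $\lambda\mapsto\eta_\lambda$ are $P$-equivariant.
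Conversely, suppose that an element of $\tilde G_z(\R)$ carries one member of
$\Pi_\varphi(G_z)$ to another. Its image in $A$ preserves $\mc O$ and $\tau_0$, so
the element lifts to $P$.

Let $P_\lambda\subset P$ be the stabilizer of the orbit $G_z(\R)\lambda$. By the
above, its projections $\tilde G_\lambda\subset\tilde G_z(\R)$ and
$\mc S_\lambda\subset\mc S$ are the stabilizers of $\pi_\lambda$ and of
$\eta_\lambda$.

Let $(x,\tilde s^{-1})\in P$ fix $\lambda$ and have image $a\in A$. Let it act on
$\pi_\lambda$ by the unique $x$-intertwiner that induces on
$E_\lambda(\pi_\lambda)$ the scalar
\begin{equation} \label{eq:norm}
\epsilon(a)\,\kappa_\lambda(x,\tilde s).
\end{equation}
By Lemma \ref{lem:kappa}(1,2) and Schur's lemma, this extends $\pi_\lambda$ to a
representation of $P_\lambda$ on which $\mc S^0$ acts by $\eta_\lambda^{-1}$. Put
\[ \mc V=\bigoplus_{\lambda\in\Omega_z/P}\Ind_{P_\lambda}^P\pi_\lambda. \]
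As a representation of $G_z(\R)$, this is the sum of the members of
$\Pi_\varphi(G_z)$. By Lemma \ref{lem:kappa}(3), formula \eqref{eq:norm} describes
the action on $E_\lambda(\mc V)$ for \emph{every} $\lambda\in\Omega_z$.

Let $\rho$ run over the irreducible representations of $\mc S_\lambda$ lying over
$\eta_\lambda$. Then $\pi_\lambda\otimes\rho$ is a representation of
$P_\lambda/\mc S^0=\tilde G_\lambda$. Each irreducible representation of
$\tilde G_\lambda$ lying over $\pi_\lambda$ arises exactly once in this way, the
inverse construction being $\Hom_{G_z(\R)}(\pi_\lambda,-)$. By Clifford theory,
\[ \tilde\pi=\Ind_{\tilde G_\lambda}^{\tilde G_z(\R)}(\pi_\lambda\otimes\rho)
\ \longmapsto\ \rho_{\tilde\pi}=\Ind_{\mc S_\lambda}^{\mc S}\rho
\qquad(\lambda\in\Omega_z/P) \]
is an injection $\Pi_\varphi(\tilde G_z)\to\Irr(\mc S)$. It satisfies Theorem
\ref{thm:main}(1), because $\rho_{\tilde\pi}|_{\mc S^0}$ is a sum of characters
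$\eta_{\lambda'}$.

By Frobenius reciprocity, the induction of $\pi_\lambda$ from $P_\lambda$ to
$\tilde G_\lambda\times\mc S_\lambda$ is
$\bigoplus_\rho(\pi_\lambda\otimes\rho)\boxtimes\rho^\vee$. Inducing further gives
\begin{equation} \label{eq:ind}
\bigoplus_{\tilde\pi\in\Pi_\varphi(\tilde G_z)}
\tilde\pi\boxtimes\rho_{\tilde\pi}^\vee
=\Ind_P^{\tilde G_z(\R)\times\mc S}\mc V.
\end{equation}

\subsection{Whittaker vectors and the lowest $K$-type} \label{sub:whit}

Let $z=1$, $\pi=\pi_{\lambda_0}$ and $a\in A_\varphi$. For $x=1\rtimes a$ we have
$(y,t)=(1,1)$, so $\kappa_{\lambda_0}(x,\tilde s)=1$. Theorem \ref{thm:main}(3)
thus asserts that the $a$-intertwiner $I$ inducing $\epsilon(a)$ on
$E_{\lambda_0}(\pi)$ fixes the Whittaker functional.

The restriction of $\pi$ to $G_{\rm sc}(\R)$ is a sum of distinct members of one
packet. The summand with parameter $\lambda_0$ is $I$-stable and carries
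$E_{\lambda_0}(\pi)$. By Fact \ref{fct:gen}(1) for $G_{\rm sc}$, it also carries
the Whittaker functional. We may therefore assume that $G$ is semi-simple and
simply connected.

Let $K$ be the maximal compact subgroup containing $S(\R)$. It is connected and
$a$-stable, and $\mf g=\mf k\oplus\mf p$. Write $\varrho=\varrho_c+\varrho_{nc}$
for the compact and non-compact contributions, and put
$\mu=\lambda_0-\varrho_c+\varrho_{nc}$. Order weights by means of the positive
roots. The $K$-type $V_\mu$ of highest weight $\mu$ occurs once in $\pi$, and all
other $K$-types have highest weight $>\mu$ \cite[Theorem 9.20]{Kna86}.

\begin{lem} \label{lem:lkt}
The operator $I$ fixes the highest weight vectors of $V_\mu$.
\end{lem}
\begin{proof}
We follow Schmid's computation \cite{Sch76}. Use the Hochschild--Serre spectral
sequence of $\mf n\cap\mf k\subset\mf n$, and filter $\bigwedge(\mf n\cap\mf p)$
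by height. This exhibits $H_*(\mf n,\pi)$ as a subquotient of
$\bigwedge(\mf n\cap\mf p)\otimes H_*(\mf n\cap\mf k,\pi)$, equivariantly for $S$
and $a$. By Kostant's theorem, the weight $\lambda_0-\varrho$ arises from a
$K$-type $V_{\mu'}$, an element $w$ of the Weyl group of $K$, and a set $\Psi$ of
positive non-compact roots with
\[ \mu'+\varrho_c=w\lambda_0+w\Bigl(\sum_{\beta\in\Psi}\beta-\varrho_{nc}\Bigr). \]
Since $w$ permutes the non-compact roots, the right side is
$\le\lambda_0+\varrho_{nc}$. The left side is $\ge\lambda_0+\varrho_{nc}$. So
$\mu'=\mu$, $w=1$, and $\Psi$ contains all positive non-compact roots. Hence
\[ E_{\lambda_0}(\pi)\cong\det(\mf n\cap\mf p)\otimes
V_\mu/(\mf n\cap\mf k)V_\mu, \]
and $a$ acts on the first factor by $\epsilon(a)$.
\end{proof}

Theorem \ref{thm:main}(3) now follows from Proposition \ref{pro:whit} in the
appendix.

\section{Character identities} \label{sec:char}

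\subsection{Statement on a single coset}

Fix $\tilde s=s\rtimes a^{-1}\in\tilde S_\varphi^{+,[z]}$. Then $\widehat H$ is
its connected centralizer, $\mc H=\widehat H\cdot\varphi(W_\R)$, and
$\xi_1:\mc H\to{}^LH_1$. We use the Borel pair of $\widehat H$ cut out by
$(\widehat T,\widehat B)$. Put $\mc G=[G\rtimes a]_z(\R)$. The symbol $\gamma_1$
denotes a lift to $H_1(\R)$ of $\gamma\in H(\R)$.

For strongly regular $\delta\in\mc G$ let
$D_G(\delta)=|\det(1-\delta\,|\,\mf g/\mf t_\delta)|^{1/2}$, and define $D_H$
likewise. Write $\Phi_f$ for $D_G$ times the orbital integral of a function $f$
on $\mc G$, and $\Phi_{f_1}$ for $D_H$ times the stable orbital integral of $f_1$.
As in \cite{KM26}, measures on the centralizers of related elements correspond
through the exact sequence
\begin{equation} \label{eq:meas}
0\to\mf g^\delta\to\mf t_\delta\xrightarrow{1-\delta}\mf t_\delta\to
\mf h^\gamma\to0.
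\end{equation}
Let $\Delta$ be the transfer factor $\Delta_{KS}$ of \cite{Kal22} with the term
$\Delta_{IV}=D_G/D_H$ omitted. Then $f$ and $f_1$ match if
\begin{equation} \label{eq:match}
\Phi_{f_1}(\gamma_1)=\sum_\delta\Delta(\gamma_1,\delta)\Phi_f(\delta),
\end{equation}
the sum being over the $G_z(\R)$-classes related to $\gamma$.

The transfer factor for $\tilde G_z$ is the sum of the conjugates of $\Delta_{KS}$
under $\tilde G_z(\R)/G_z(\R)$. So $\tilde f$ matches $f_1$ in the sense of
\cite[Lemma 4.12.1]{Kal22} when \eqref{eq:match} holds for
\[ f(x)=\sum_{c\in\tilde G_z(\R)/G_z(\R)}\tilde f(c^{-1}xc),\qquad x\in\mc G. \]

Let $\Theta$ be the distribution on $\mc G$ given by the trace of
$(x,\tilde s^{-1})$ on $\mc V$. It is a sum of twisted characters, one for each
member of $\Pi_\varphi(G_z)$ preserved by $\mc G$. The elements $(c,1)$ represent
the cosets of $P$ in $\tilde G_z(\R)\times\mc S$. The formula for an induced
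character therefore turns \eqref{eq:ind} into
$\sum\tr\rho_{\tilde\pi}(\tilde s)\Theta_{\tilde\pi}(\tilde f)=\Theta(f)$. It
remains to prove
\begin{equation} \label{eq:goal}
e(G_z)\Theta(f)=\mc D(f),\qquad\text{where }\mc D(f)=S\Theta_{\varphi_1}(f_1).
\end{equation}

\subsection{The transfer factor}

We recall the definition of $\Delta$ from \cite[\S4]{KS99}, \cite{KS12} and
\cite[\S4.11, \S5.5]{Kal22}. Let $\gamma$ and $\delta$ be related, let $T^H$ be
the centralizer of $\gamma$, and let $T^{H_1}$ be its preimage in $H_1$. There are
\begin{itemize}
\item an $a$-stable Borel pair of $G$ whose torus $T'$ is defined over $\R$,
\item an admissible $\R$-isomorphism $T^H\cong T'/(1-a)T'$,
\item $g\in G(\C)$ with $g^{-1}\delta g=t\rtimes a$, where $t\in T'$ maps to
$\gamma$.
\end{itemize}
Put $y_e=g^{-1}z_e\,e(g)$. Call an $a$-orbit $O$ of roots imaginary if
$\sigma O=-O$. Take $\chi$-data equal to $\sgn(w)=w/|w|$ on positive imaginary
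orbits and trivial on non-imaginary ones. Take $a$-data equal to $i$ on negative
imaginary orbits. Then
$\Delta=\varepsilon\,\Delta_I^{-1}\Delta_{II}\Delta_{III}^{-1}$, with the
following terms.

The constant $\varepsilon$ is the root number, with respect to $\Lambda$, of
$X^*(T)_\C^a-X^*(T_0^H)_\C$, where $T_0^H$ is a minimal Levi subgroup of $H$. The
term $\Delta_I$ is the pairing of $s$ with the twisted splitting invariant in
$H^1(\R,(T'_{\rm sc})^a)$. That invariant maps to the ordinary splitting invariant
in $H^1(\R,T'_{\rm sc})$ \cite[\S2.2]{KS12}.

With our choices,
\begin{equation} \label{eq:d2}
\Delta_{II}=i^{\,n_H-n_G}\,
\frac{\prod_\beta\sgn(1-\beta(\gamma))}{\prod_O\sgn(1-e_ON_O(t))}.
\end{equation}
Here $\beta$ runs over the $n_H$ negative imaginary roots of $T^H$, and $O$ over
the negative imaginary orbits, $n_G$ of which have $e_O=1$.

The $\chi$-data give $L$-embeddings $\xi':{}^LT'\to{}^LG$ and
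$\xi'':{}^LT^{H_1}\to{}^LH_1$. The first extends the Langlands--Shelstad embedding
into $\widehat G^{a,\circ}\rtimes W_\R$. On $\C^\times$ they are given by
$(w/\bar w)^\iota$ and $(w/\bar w)^{\iota_H}$, where $2\iota=-\sum_ON_O$ and
$2\iota_H=-\sum_\beta\beta$ \cite[\S10]{She08}. For $w\in W_\R$ choose
$h_w\in\mc H$ above $w$ in the image of $\xi'$, and write
\[ h_w=\xi'(c'_w\rtimes w),\qquad\xi_1(h_w)=\xi''(c''_w\rtimes w). \]
Let $T_1=T'\times_{T^H}T^{H_1}$. The image $c_w\in\widehat T_1$ of
$(c'_w,(c''_w)^{-1})$ is independent of $h_w$, and for the complex
$(1-a,1):T'\to T_1$ one sets
\begin{equation} \label{eq:d3}
\Delta_{III}=\langle(y^{-1},(t,\gamma_1)),(c^{-1},s)\rangle.
\end{equation}

Define $\lambda_{\varphi_1}$ in the same way as $\lambda_\varphi$, and put
$b=\lambda_\varphi-\lambda_{\varphi_1}\in(\mf t^{H_1})^*$. Since
$\varphi(\C^\times)$ and $\varphi_1(\C^\times)$ act alike on $\widehat H$, the
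form $b$ vanishes on the coroots of $H_1$. It is thus a character of $\mf h_1$,
independent of the torus. The next lemma is known; compare \cite[I.2.8]{MW16}.

\begin{lem} \label{lem:local}
Let $X_1\in\mf t^{H_1}(\R)$ and $X\in\mf g^\delta(\R)$ be small, with the same
image in $\mf t^H$. Then
$\Delta(e^{X_1}\gamma_1,e^X\delta)=e^{b(X_1)}\Delta(\gamma_1,\delta)$.
\end{lem}
\begin{proof}
The terms $\varepsilon$ and $\Delta_I$ do not change. Locally
$\sgn(1\pm e^{i\theta})$ is a constant multiple of $e^{i\theta/2}$, so
$\Delta_{II}$ is multiplied by $e^{(\iota-\iota_H)(X_1)}$. The term
$\Delta_{III}^{-1}$ is multiplied by the value at $(e^X,e^{X_1})$ of the character
of $T_1(\R)$ with parameter $c$. For $w\in\C^\times$ we may take
$h_w=\varphi(w)$. This shows that the differential of that character is
$(\lambda_\varphi-\iota)-(\lambda_{\varphi_1}-\iota_H)$.
\end{proof}

\subsection{Reduction to elliptic elements}

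\begin{pro} \label{pro:unique}
\begin{enumerate}
\item Let $\mc F$ be a tempered distribution on $\mc G$ that is invariant under
conjugation by $G_z(\R)$ and has the infinitesimal character $\lambda$ of a
unitary discrete series. Then $\mc F$ is a finite linear combination of twisted
characters.
\item Twisted characters of inequivalent essentially discrete series
representations are linearly independent on the elliptic set of $\mc G$.
\end{enumerate}
\end{pro}
\begin{proof}
(1) Choose $x\in\mc G$ normalizing a maximal compact subgroup $K$ of $G_z(\R)$,
and view $\mc F$ as a distribution on $G_z(\R)$ via $g\mapsto gx$. Let $F$ be a
$K\times K$-isotypic component of $\mc F$. It is an analytic eigenfunction
satisfying the weak inequality \cite{HC66}, so the theory of the constant term
\cite{HC75} applies to it.

Suppose that $F$ has a non-zero constant term along a proper parabolic subgroup.
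Take a minimal such subgroup, with Levi factor $M$. The constant term is then
cuspidal, so $M$ has an elliptic maximal torus. This torus is not elliptic in
$G_z$, while $G_z$ does have an elliptic maximal torus. Hence it has a real root
$\alpha$, and $H_\alpha$ lies in the split center of $\mf m$. The exponents of the
constant term along that center are purely imaginary, and they are restrictions
of conjugates of $\lambda$. But such a conjugate takes a non-zero integer value on
$H_\alpha$, a contradiction.

So $F$ is square-integrable modulo the center. It is therefore a sum of matrix
coefficients of the finitely many discrete series $\pi$ with infinitesimal
character $\lambda$. Collecting all components, we get
$\mc F(f)=\sum_\pi\tr(\pi(f)I_\pi)$ for $K$-finite $f$, where $I_\pi$ is a
uniquely determined bilinear form on the $K$-finite vectors of $\pi$ and
$\pi^\vee$. By uniqueness and the invariance of $\mc F$, each $I_\pi$ is a
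$(\mf g,K)$-invariant pairing of $\pi\circ\Ad(x)^{-1}$ with $\pi^\vee$. So it is
zero or an $x$-intertwiner. The $K$-finite functions are dense, and (1) follows.

(2) Let $\pi$ occur in a linear relation, and let $\lambda\in\Omega_\pi$. Since
$\mc G$ preserves $\pi$, some $x\in\mc G$ fixes $\lambda$. The strongly regular
elements $\delta$ of $S_\lambda(\R)x$ are dense in it and elliptic. The points
$\lambda'$ fixed by such a $\delta$ are the $x$-fixed points of
$\mf s_\lambda^*$, and
\[ \frac{\det(1-\delta\,|\,\mf n_\lambda)}{\det(1-\delta\,|\,\mf n_{\lambda'})}
=\det(-\delta\,|\,\mf n_\lambda/\mf n_\lambda\cap\mf n_{\lambda'}). \]
Expand the relation by Fact \ref{fct:bou} and multiply it by
$\det(1-\delta\,|\,\mf n_\lambda)$. The term belonging to a pair
$(\lambda',\tau')$ now transforms under $S_\lambda(\R)$ by
$\tau'e^{\varrho_{\lambda'}-\varrho_\lambda}$. This character has differential
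$\lambda'-\varrho_\lambda$, so it determines the pair. By independence of
characters, the coefficient of $\pi$ is zero.
\end{proof}

We use two facts about twisted orbital integrals.

\begin{fct} \label{fct:orb}
\begin{enumerate}
\item {\rm(\cite[\S2.4]{Bou87}, \cite[Lemma 23]{Mez13})} Let $Y$ be central in
$U(\mf g)$, and let $p$ be its Harish-Chandra polynomial restricted to
$(\mf t_\delta^*)^\delta$. Then
$\Phi_{Yf}(e^X\delta)=p(\partial_X)\Phi_f(e^X\delta)$ for small
$X\in\mf g^\delta(\R)$.
\item {\rm(\cite{She12})} Every $f\in C_c^\infty(\mc G)$ has a matching test
function $f_1$. The forms $f\mapsto\Phi_f(\delta)$ extend continuously to the
Schwartz space, and $\Phi_f$ remains smooth. If the endoscopic datum and the
$z$-pair are bounded, every Schwartz function $f$ has a matching Schwartz function
$f_1$.
\end{enumerate}
\end{fct}

By the Weyl integration formula on $H$ and \eqref{eq:match},
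\begin{equation} \label{eq:weyl}
\mc D(f)=\int D_H(\gamma)S\Theta_{\varphi_1}(\gamma_1)
\sum_\delta\Delta(\gamma_1,\delta)\Phi_f(\delta)\,d\gamma,
\end{equation}
the integral being over the strongly $G$-regular stable classes of $H(\R)$.

\begin{pro} \label{pro:lift}
The distribution $\mc D$ is a finite linear combination of twisted characters of
essentially discrete series representations.
\end{pro}
\begin{proof}
We may assume that $\varphi$ and $\varphi_1$ are bounded. Indeed, there is a
$\nu\in X^*(G)\otimes\R$, fixed by $\sigma$ and $a$, such that $\varphi$ becomes
bounded when multiplied by the central cocycle $|w|^{-\nu}$. This leaves $\mc H$
and $\Delta$ unchanged. It multiplies $\mc D$ by the positive character
$|\nu|^{-1}$, because $|\nu|$ takes equal values on related elements. Next,
multiplying $\xi_1$ by a central cocycle multiplies $S\Theta_{\varphi_1}$ and
$\Delta$ by mutually inverse characters, and does not affect $\mc D$.

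We check the hypotheses of Proposition \ref{pro:unique}(1). Invariance is clear
from \eqref{eq:weyl}. Since $S\Theta_{\varphi_1}$ is tempered, Fact
\ref{fct:orb}(2) shows that \eqref{eq:weyl} converges for every Schwartz function
$f$. Its truncations to compact sets of classes are continuous in $f$. So $\mc D$
is tempered, by the Banach--Steinhaus theorem.

Given $Y$ and $p$ as in Fact \ref{fct:orb}(1), choose a Weyl-invariant polynomial
$p_1$ on $(\mf t^{H_1})^*$ with $p_1(\nu+b)=p(\nu)$ for $\nu\in(\mf t^H)^*$. Let
$Y_1$ be the corresponding central element of $U(\mf h_1)$. Apply
$p_1(\partial)$ to \eqref{eq:match}. Lemma \ref{lem:local} and Fact
\ref{fct:orb}(1), used on both sides, show that $Y_1f_1$ matches $Yf$. Hence
\[ \mc D(Yf)=p_1(-\lambda_{\varphi_1})\mc D(f)=p(-\lambda_\varphi)\mc D(f), \]
so $\mc D$ has the infinitesimal character of $\Pi_\varphi(G_z)$.
\end{proof}

\begin{lem} \label{lem:fun}
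For strongly regular $\delta\in\mc G$,
\[ \mc D(\delta)=\sum_\gamma\frac{D_H(\gamma)}{D_G(\delta)}\,
\Delta(\gamma_1,\delta)\,S\Theta_{\varphi_1}(\gamma_1), \]
where $\gamma$ runs over the stable classes related to $\delta$.
\end{lem}
\begin{proof}
For small $X\in\mf g^\delta(\R)$, the map $(g,X)\mapsto ge^X\delta g^{-1}$, with
$g\in G_z(\R)/G^\delta(\R)$, is an open embedding. Its Jacobian is
$D_G(e^X\delta)^2\,|\det(1-\delta\,|\,\mf t_\delta/\mf g^\delta)|$. By
\eqref{eq:meas}, the last factor converts the measure on $\mf g^\delta(\R)$ into
that on $\mf h^\gamma(\R)$. Thus the strongly regular classes of $\mc G$ form a
manifold with a measure for which $\int_{\mc G}f=\int D_G\Phi_f$. The set of
related pairs of classes projects to this manifold, and to the manifold of stable
classes of $H(\R)$, by measure-preserving local diffeomorphisms with finite
fibers. For $f$ supported in the strongly regular set, write \eqref{eq:weyl} as an
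integral over related pairs and sum along the fibers over $\delta$.
\end{proof}

\subsection{The left hand side}

Let $\delta\in\mc G$ be elliptic, and let $\Omega_z^\delta$ be its set of fixed
points in $\Omega_z$. We have $e(G_z)=(-1)^{q(G_z)-q(G)}$ by \cite{Kot83}. So Fact
\ref{fct:bou}, \eqref{eq:norm} and \eqref{eq:eps} give
\begin{equation} \label{eq:lhs}
e(G_z)\Theta(\delta)=(-1)^{q(G^a)}\sum_{\lambda\in\Omega_z^\delta}
\frac{\kappa_\lambda(\delta,\tilde s)}{\det(1-\delta\,|\,\mf n_\lambda)}.
\end{equation}

\subsection{The right hand side}

The element $\varphi(w_\sigma)\in\mc H$ normalizes $\widehat T^{a,\circ}$ and
negates the roots of $\widehat H$, and $\lambda_{\varphi_1}$ is dominant and
regular. So $\varphi_1$ is discrete. Let $S^H\subset H$ be an elliptic maximal
torus, with Weyl group $W_H$ and a positive system, and let $\mf n_H$ be the sum
of the negative root spaces. The resulting admissible isomorphism
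$S^H\cong S/(1-a)S$ is defined over $\R$, since $\varphi(w_\sigma)$ induces the
Galois action on both duals. Factoring $\varphi_1$ through $\xi''$ gives a cocycle
$\phi_1$ and a character $\tau_1$ of $S^{H_1}(\R)$. Harish-Chandra's formula reads
\[ S\Theta_{\varphi_1}(\gamma_1)=(-1)^{q(H)}\sum_{w\in W_H}
\frac{\tau_1(w\gamma_1)}{\det(1-w\gamma\,|\,\mf n_H)}. \]

Let $g\in G(\C)$ carry the Borel pair of $\lambda_0$ to one preserved by $\delta$.
Then $g^{-1}\delta g\in S\rtimes a$, so $g\lambda_0\in\Omega_z^\delta$. Since
$(\mf g^*)^\delta\subset\mf t_\delta^*$, we have $\Omega_z^\delta=gW^a\lambda_0$.

For any $\lambda=g\lambda_0\in\Omega_z^\delta$ write $g^{-1}\delta g=t\rtimes a$,
and let $\gamma^\lambda\in S^H(\R)$ be the image of $t$. The elements of $W^a$
have $a$-fixed representatives and $\delta$ is strongly regular. So the
$\gamma^\lambda$ are distinct and form one $W^a$-orbit. By the definition of
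norms, the stable classes related to $\delta$ correspond to the $W_H$-orbits in
this orbit. Lemma \ref{lem:fun} and the stable invariance of $\Delta$ now give
\begin{equation} \label{eq:rhs}
\mc D(\delta)=(-1)^{q(H)}\sum_{\lambda\in\Omega_z^\delta}
\frac{D_H(\gamma^\lambda)}{D_G(\delta)}\cdot
\frac{\Delta(\gamma_1^\lambda,\delta)\,\tau_1(\gamma_1^\lambda)}
{\det(1-\gamma^\lambda\,|\,\mf n_H)}.
\end{equation}

\begin{lem} \label{lem:terms}
Let $\lambda=g\lambda_0\in\Omega_z^\delta$ and $\gamma=\gamma^\lambda$. Compute
$\Delta(\gamma_1,\delta)$ using $T'=S$ and $g$. Then
\begin{enumerate}
\item $\Delta_I=1$;
\item $\Delta_{III}^{-1}\,\tau_1(\gamma_1)=\kappa_\lambda(\delta,\tilde s)$;
\item $\displaystyle\varepsilon\,\Delta_{II}\,\frac{D_H(\gamma)}{D_G(\delta)}
=(-1)^{q(H)-q(G^a)}\,
\frac{\det(1-\gamma\,|\,\mf n_H)}{\det(1-\delta\,|\,\mf n_\lambda)}$.
\end{enumerate}
\end{lem}
\begin{proof}
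(1) For an anisotropic real torus, $H^1$ is naturally the group of $2$-torsion
points. So $H^1(\R,S_{\rm sc}^a)\to H^1(\R,S_{\rm sc})$ is injective. Now apply
Fact \ref{fct:gen}(2).

(2) The embeddings $\xi'$ and $\xi_S$ agree on $\widehat S\times\C^\times$. Their
values at $w_\sigma$ differ by an element of the torus $\widehat T_{\rm sc}^a$, on
which both values act by inversion. So they are conjugate under that torus. This
conjugation changes $(c^{-1},s)$ by a coboundary, and we may assume $\xi'=\xi_S$.

Take $h_w=\varphi(w)$ for all $w$. Then $c$ is the image of $(\phi,\phi_1^{-1})$.
By functoriality, \eqref{eq:d3} may be computed in the complex
$(1-a,1):S\to S\times S^{H_1}$, which is the direct sum of $1-a:S\to S$ and
$1\to S^{H_1}$. The two summands contribute
$\kappa_\lambda(\delta,\tilde s)^{-1}$ and $\tau_1(\gamma_1)$.

(3) Complex conjugation commutes with $\delta$ and exchanges $\mf n_\lambda$ with
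its opposite. So $D_G(\delta)=|\det(1-\delta\,|\,\mf n_\lambda)|$, and similarly
for $H$. All orbits are imaginary. By \eqref{eq:d2} and \eqref{eq:orbit}, the
formula therefore holds with $\varepsilon\,i^{\,n_H-n_G}$ in place of the sign.
Moreover $n_G=\dim\mf n^a$ is the number of positive roots of $G^a$.

Let $m_G$ and $m_H$ be the split ranks of $G^a$ and $H$. These groups have equal
absolute rank, and the trivial and sign characters have root numbers $1$ and $i$.
So $\varepsilon=i^{\,m_H-m_G}$. Both groups are quasi-split. Their centers have
the same split rank $d$, since their elliptic maximal tori are isogenous. The
Iwasawa decomposition gives $2q(G^a)=m_G+n_G-d$ and $2q(H)=m_H+n_H-d$, which
proves (3).
\end{proof}

\subsection{Completion of the proof}

By Lemma \ref{lem:terms}, the expressions \eqref{eq:lhs} and \eqref{eq:rhs} agree
term by term. So $e(G_z)\Theta-\mc D$ vanishes on the elliptic set. It is a linear
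combination of twisted characters by Proposition \ref{pro:lift}, hence zero by
Proposition \ref{pro:unique}(2). This proves \eqref{eq:goal} and Theorem
\ref{thm:main}(2).

\appendix

\section{Appendix: The action on the Whittaker functional}

\subsection{Statement}

We keep the notation of \S\ref{sub:whit}. Thus $G$ is semi-simple and simply
connected, of rank $r\geq1$, and $\pi$ is the $\mf w$-generic discrete series with
the $a$-fixed parameter $\lambda_0$. A Whittaker functional is a continuous
$(U(\R),\psi)$-equivariant form on smooth vectors. On an irreducible
representation it is unique up to scalar. Maps of Harish-Chandra modules extend to
smooth vectors by the Casselman--Wallach theorem \cite[Chapter 11]{Wal92}.

\begin{pro} \label{pro:whit}
The $a$-intertwiner $I$ of $\pi$ that fixes the highest weight vectors of $V_\mu$
fixes the Whittaker functional.
\end{pro}

Let $\mc B$ be the flag variety of $\mf g$, with base point $o=\mf s+\mf n$. Let
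$Q=K\cdot o$, the flag variety of $\mf k$, and let $\mc B^\circ$ be the open
$U(\C)$-orbit. For an $a$-fixed weight $\nu$, let $\mc L_\nu$ be the equivariant
line bundle whose fiber at $o$ has weight $\nu$ and trivial action of $a$. Put
\[ F_\nu=H^0(\mc B,\mc L_\nu),\qquad V_\nu=H^0(Q,\mc L_\nu). \]
When $\nu$ is dominant for $G$, respectively $K$, these are the irreducible
modules of highest weight $\nu$, and $a$ fixes their highest weight vectors.

Let $\zeta_\nu\in F_\nu$ be a non-zero $U$-fixed vector. It is an eigenvector of
$T$ and has no zero on $\mc B^\circ$. It is also $a$-fixed, because all $a$-stable
Borel subgroups are conjugate under $G^a(\C)$ \cite[Theorem 1.1.A]{KS99}.

For $n\ge0$ let $\pi_n$ be the discrete series with parameter
$\lambda_0+n\varrho$. Its lowest $K$-type is $V=V_{\mu+n\varrho}$. Let $I_n$ be
the $a$-intertwiner extending the action of $a$ on $V$. We take $n$ so large that
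$\mu+n\varrho$ is dominant for $G$, and write $F=F_{\mu+n\varrho}$.

In $F$ and in $V_\mu\otimes F_{n\varrho}$, the weight $\mu+n\varrho$ occurs once
and all other weights are smaller. The $K$-types of $\pi_n$ other than $V$ have
larger highest weight. Therefore
\begin{equation} \label{eq:one}
\dim\Hom_K(F,\pi_n)=\dim\Hom_K(V_\mu\otimes F_{n\varrho},\pi_n)=1.
\end{equation}
The first space is spanned by the restriction map $j:F\to V$, and the second by
multiplication of sections. Both maps commute with $a$.

\subsection{A non-vanishing lemma}

Let $M$ be the Harish-Chandra module of $\pi_n$, filtered by $M_k=U_k(\mf g)V$.
Then $\gr M$ is a coherent sheaf on $(\mf g/\mf k)^*\cong\mf p$. It is generated
by $V$ and supported on nilpotent elements. For a regular nilpotent $x\in\mf p$,
let $\mf b_x\in\mc B$ be the unique Borel subalgebra containing $x$. The
description of $\gr M$ in terms of $Q$ goes back to Schmid and to \cite{HP74}. We
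need only the following piece of it.

\begin{lem} \label{lem:fiber}
For large $n$ the following holds for all regular nilpotent $x\in\mf p$. If
$\mf b_x\notin Q$, the fiber of $\gr M$ at $x$ is zero. If $\mf b_x\in Q$, it is
spanned by any section in $V$ that does not vanish at $\mf b_x$.
\end{lem}
\begin{proof}
Let $X_i$ and $X^i$ be dual bases of $\mf p$. The map
$\xi\mapsto\sum X_i\,j(X^i\xi)$ from $F$ to $M$ is $K$-equivariant, so by
\eqref{eq:one} it takes values in $M_0$. Evaluating its symbol at $x$, we see that
the fiber at $x$ is a quotient of $V/j(xF)$.

The vector field $x$ on $\mc B$ defines a section of the normal bundle of $Q$. Its
value at $\mf b'\in Q$ is the class of $x$ in $\mf g/(\mf k+\mf b')$. Since
$\mf b'$ is stable under the Cartan involution, this class is zero only if
$x\in\mf b'$, that is, $\mf b'=\mf b_x$.

This zero, if it exists, is reduced. To see this, conjugate so that $\mf b_x=o$.
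Then $x$ has a non-zero component in each negative simple root space, so all
simple roots are non-compact. The tangent space of $Q$ at $o$ is spanned by the
positive compact root vectors. A non-zero tangent vector $Y$ thus has top
component of height $k\ge2$. By $\mf{sl}_2$-theory, $[Y,x]\in\mf p$ has a non-zero
component of height $k-1\geq1$. So the derivative of the section is injective.

Let $\mc I$ be the ideal sheaf of $Q$. Let $\mc J\subset\mc O_Q$ be the ideal
sheaf of $\mf b_x$, or $\mc O_Q$ if $\mf b_x\notin Q$. We have shown that
$\xi\mapsto(x\xi)|_Q$ is a surjection of coherent sheaves
\[ \mc I\otimes\mc L_\mu\otimes\mc L_\varrho^{\,n}\to
\mc J\otimes\mc L_\mu\otimes\mc L_\varrho^{\,n}. \]
It is the twist of a fixed map $\mc I\to\mc J$, and $\mc L_\varrho$ is ample. By
Serre's vanishing theorem it is surjective on global sections for large $n$. Then
$j(xF)$ contains every section of $\mc J\otimes\mc L_{\mu+n\varrho}$, as required.
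One bound on $n$ serves for all $x$, since $K_\C$ has finitely many nilpotent
orbits in $\mf p$ \cite{KR71}.
\end{proof}

Fix such an $n$. By the translation principle \cite{Zuc77}, $\pi_n$ is a direct
summand of $\pi\otimes F_{n\varrho}$, and $\pi$ is a direct summand of
$\pi_n\otimes F_{n\varrho}^*$. The latter therefore has a non-zero Whittaker
functional. Using a $U$-stable flag in $F_{n\varrho}^*$ we obtain a Whittaker
functional $\ell_n\ne0$ on $\pi_n$.

\begin{lem} \label{lem:nonzero}
Let $V'\subset V$ be a space of sections with no common zero on
$Q\cap\mc B^\circ$. Then $\ell_n(\pi_n(t)v)\ne0$ for some $t\in T(\R)$ and
$v\in V'$.
\end{lem}
\begin{proof}
Give the $\mf b$-module $C=M/(U(\mf b)V'+[\mf u,\mf u]M)$ the quotient filtration.
Since $\mf g=\mf b+\mf k$, the module $\gr C$ is a quotient sheaf of $\gr M$. A
point $x$ of its support is nilpotent, the space $V'$ does not span the fiber of
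$\gr M$ at $x$, and
\[ x\in[\mf u,\mf u]^\perp=\mf b\oplus\bigoplus_\alpha\mf g_{-\alpha}, \]
where $\alpha$ runs over the $r$ simple roots of $(T,B)$.

Suppose that all $r$ components $x_{-\alpha}$ were non-zero. Being nilpotent, $x$
would be $U(\C)$-conjugate to $\sum x_{-\alpha}$ by \cite[Theorem 1.2]{Kos78}. So
$x$ would be regular with $\mf b_x\in\mc B^\circ$, contrary to Lemma
\ref{lem:fiber}. Hence the image of the support in $\mf g/\mf b$ has dimension
less than $r$.

The Cartan involution takes the real Borel subalgebra $\mf b$ to an opposite one,
so $\mf p\cap\mf b$ contains no non-zero nilpotent element. The support is thus a
closed cone that meets the kernel of $\mf p\to\mf g/\mf b$ only in $0$, and the
projection is finite on it. We conclude that $\dim C_k=O(k^{r-1})$.

If the lemma were false, every $\ell_n\circ\pi_n(t)$ would factor through $C$.
Choose $v\in M$ with $\ell_n(v)\ne0$. For $p\in S(\mf u/[\mf u,\mf u])$ we have
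\[ \ell_n(\pi_n(t)pv)=p(d\psi\circ\Ad t)\,\ell_n(\pi_n(t)v). \]
For $t$ near $1$ the last factor is non-zero, and the points $d\psi\circ\Ad t$ are
Zariski dense in $(\mf u/[\mf u,\mf u])^*$. So $p\mapsto pv$ would embed a
polynomial ring in $r$ variables into $C$. This contradicts the bound on
$\dim C_k$.
\end{proof}

\subsection{Comparison with a spherical Whittaker function}

Let $\Pi_\nu$ be the spherical principal series obtained by normalized induction
from $B(\R)$, and let $1_\nu$ be its spherical vector. Write $\chi_\nu$ for the
character by which $U(\mf g)^K$ acts on $1_\nu$. We use two classical results.
\begin{itemize}
\item (Kostant; see \cite[\S11.3]{Wal92}.) If $\nu$ is real and dominant, the
vector $1_\nu$ identifies the Harish-Chandra module of $\Pi_\nu$ with
$U(\mf g)/(U(\mf g)\mf k+U(\mf g)\ker\chi_\nu)$.
\item (\cite[Theorem 15.4.1]{Wal92}.) A Whittaker functional on $\Pi_\nu$ is
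determined by its values on the functions $h$ supported in the open cell
$B(\R)w_0U(\R)$. There it is a multiple of
$\int_{U(\R)}h(w_0u)\psi(u)^{-1}du$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{pro:whit}]
We first show that $\ell_n\circ I_n=\ell_n$. By uniqueness,
$\ell_n\circ I_n=c\,\ell_n$ for a scalar $c$. Put $\zeta=\zeta_{\mu+n\varrho}$. On
the representation $\Hom(F,\pi_n)$ consider the Whittaker functional
$L(h)=\ell_n(h(\zeta))$, and set
\[ \mc W(g)=L(g\cdot j)=\ell_n\bigl(\pi_n(g)\,j(g^{-1}\zeta)\bigr). \]
Since $a$ fixes $j$ and $\zeta$, we have $\mc W\circ a=c\,\mc W$. Lemma
\ref{lem:nonzero}, applied to $V'=\C j(\zeta)$, shows that $\mc W\ne0$.

By \eqref{eq:one}, $j$ spans the $K$-fixed vectors of $\Hom(F,\pi_n)$. So
$U(\mf g)^K$ acts on $j$ by an $a$-invariant character, which is $\chi_\nu$ for
some $\nu$. All infinitesimal characters in $\Hom(F,\pi_n)$ are integral, so $\nu$
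is real. Take $\nu$ dominant. It is then unique, hence fixed by $a$.

Kostant's theorem gives a map $\Pi_\nu\to\Hom(F,\pi_n)$ sending $1_\nu$ to $j$.
Thus $\mc W(g)=J(g\cdot1_\nu)$ for a Whittaker functional $J$ on $\Pi_\nu$. The
$a$-intertwiner $h\mapsto h\circ a^{-1}$ of $\Pi_\nu$ fixes $1_\nu$. It also fixes
$J$, because $a$ preserves $\psi$, the measure $du$, and the Tits representative
$w_0$. Hence $\mc W\circ a=\mc W$, and $c=1$.

We now return to $\pi$. Let $m:\pi\otimes F_{n\varrho}\to\pi_n$ be the projection.
The subspace $V_\mu\otimes F_{n\varrho}$ generates the source, so $m$ is non-zero
on it. By \eqref{eq:one} we may scale $m$ so that it is multiplication of sections
there. Then $m\circ(I\otimes a)=I_n\circ m$, since this holds on generators.
Therefore
\[ \ell(v)=\ell_n\bigl(m(v\otimes\zeta_{n\varrho})\bigr) \]
is an $I$-invariant Whittaker functional on $\pi$. The sections in $V_\mu$ have no
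common zero on the homogeneous space $Q$. So Lemma \ref{lem:nonzero} applies to
$V'=V_\mu\cdot\zeta_{n\varrho}|_Q$. Since $\zeta_{n\varrho}$ is an eigenvector of
$T$, it shows that $\ell\ne0$.
\end{proof}

\end{document}
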